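\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\DD{\mathbb{D}}
\def\F{\mathcal{F}}
\def\LL{\mathcal{L}}
\def\St{\mathcal{S}}
\def\supp{\mathop{\rm supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\bf Bouquet theorems for reducible divisors on arbitrary analytic germs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a union of $r$ Cartier divisors on an arbitrary complex analytic germ $Y$, with normal crossings in the stratified sense away from the origin. We determine the homotopy types of the Milnor fiber of $X$ and of the $\Z^r$-cover of its complement. The cover is a bouquet of the complex link of $Y$ and of suspended complex links of strata. For an isolated singularity $Y$ of dimension $n+1\ge3$, we deduce that the universal abelian cover of the complement is a bouquet of $n$-spheres if and only if the universal abelian cover of the link of $Y$ is $(n-1)$-connected.
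\end{abstract}

\section{Introduction}

The Milnor fiber of a function with an isolated singularity is a bouquet of spheres when the ambient germ $Y$ is smooth \cite{M} or a complete intersection \cite{H}, \cite{Le3}. The statement valid for every $Y$ comes from the work of Siersma \cite{Si} and Tib\u ar \cite{Ti}: the fiber is a bouquet of the complex link of $Y$ and of suspensions of the complex links of its strata. A version for maps to $\C^k$ is proved in \cite{Z}.

These theorems do not cover a divisor whose components cross along a set of positive dimension. Libgober \cite{Li1} showed that for a divisor in $\C^{n+1}$ with normal crossings off the origin, the universal abelian cover of the complement is a bouquet of $n$-spheres. Dimca and Libgober \cite[Theorem 3.2]{DL} proved this on any isolated complete intersection singularity (ICIS) of dimension $n+1\ge3$. In \cite{Li2} the result is stated under the assumption that the link of $Y$ is $(n-1)$-connected. Here we allow $Y$ to have arbitrary singularities, and we decompose the Milnor fiber itself as well as the cover.

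The setting is as follows. Let $(Y,0)$ be a Whitney stratified germ and let $D_j=\{f_j=0\}$, $j=1,\dots,r$, be divisors which are transversal to the strata and to each other away from $0$. Put $X=\bigcup D_j$ and $M=Y\setminus X$. Let $F$ be the Milnor fiber of $g=f_1\cdots f_r$, and let $\tilde M$ be the $\Z^r$-cover of $M$ defined by $\log f_1,\dots,\log f_r$. For a stratum $S\ne\{0\}$ with complex link $\LL_S$, put $\Theta_S=\Sigma^{\dim S}\LL_S$, where $\Sigma$ is the unreduced suspension and $\Sigma\emptyset=S^0$. Let $\LL_1\supset\LL_2\supset\cdots$ be the complex link of $Y$ and its successive generic hyperplane sections. Our main result, Theorem \ref{main}, says that
\begin{equation}\label{intro1}
F\simeq \Big(\bigcup_{k=0}^{r-1}\LL_{k+1}\times (T^{r-1})^{(k)}\Big)\vee\bigvee_S\bigvee_{k_S}\Theta_S,
\end{equation}
where $(T^{r-1})^{(k)}$ is the $k$-skeleton of the torus and the numbers $k_S$ are given by a closed formula, and that
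\begin{equation}\label{intro2}
\tilde M\simeq\LL_1\vee\bigvee_S\bigvee\Theta_S .
\end{equation}
For $r=1$ this is Tib\u ar's theorem. For an ICIS, (\ref{intro2}) is the theorem of Dimca and Libgober.

In Section 2 we organize the Milnor fibers of the intersections of the $D_j$ into a diagram. In Section 3 we reconstruct $F$ from this diagram. The model is related to A'Campo's description of the nearby fiber of a normal crossing divisor \cite{AC} and to Hattori's theorem on generic arrangements \cite{Ha}.

In Section 4 we replace one of the $D_j$ by a general section. Trading the equations one at a time follows \cite{Ti} and \cite{Z}. The idea that each additional thimble repeats one already present is Tib\u ar's. He obtains it from L\^e's carousel. We use instead Zariski's theorem on the complement of a plane curve, which gives a retraction of the whole diagram. Section 5 completes the proof of (\ref{intro1}) and (\ref{intro2}).

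In Section 6 we return to bouquets of spheres. The conclusion of \cite[Theorem 3.2]{DL} holds on complete intersections with arbitrary singularities. Among isolated singularities we characterize those on which it holds, and there the $D_j$ need only be $\Q$-Cartier.

\section{Milnor fibers of the partial intersections}

Let $(Y,0)\subset(\C^N,0)$, $N>r$, be a reduced germ whose components have dimension at least $2$. (A curve component would only add a punctured disc to $M$.) Fix a Whitney stratification $\St$ with connected complex analytic strata, one of which is $\{0\}$, and put $Y^*=Y\setminus\{0\}$. Let $f=(f_1,\dots,f_r)$ be a tuple of germs $(\C^N,0)\to(\C,0)$. For $J\subset[r]=\{1,\dots,r\}$ write $f_J=(f_j)_{j\in J}$. Our hypothesis is the following.

\bigskip

({\bf C}) For every $y\in Y^*$ near $0$, the differentials of those $f_j$ which vanish at $y$ are linearly independent on the tangent space to the stratum of $y$.

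\bigskip

If $Y^*$ is a single stratum, this says that the $D_j$ are smooth and have normal crossings on $Y^*$. We do not require the $D_j$ to be irreducible.

A closed ball $B$ about $0$ is {\it admissible} for $f$ if, for every $J\subset[r]$, the map $(f_J,|y|)$ is a submersion on the strata at all points of $B\cap Y^*\cap\{f_J=0\}$. Under (C) all small balls are admissible. Put $Z=Y\cap B$ and $\partial Z=Y\cap\partial B$, and split each stratum of $Z$ into its interior and boundary parts. We represent $M$ by $Z\setminus X$.

For a tuple $h$ of functions holomorphic near $B$, set
$$H_J=Z\cap\{h_J=0\},\qquad H_j=H_{\{j\}},\qquad J(y)=\{j: h_j(y)=0\}.$$
We call $h$ {\it regular at} $y$ if $h_{J(y)}$ is a submersion at $y$ on the stratum of $Z$ containing $y$. By Whitney's condition (a) this is an open condition on $(h,y)$. We call $h$ {\it regular} if it is regular on all of $Z$. In that case no $H_j$ contains $0$.

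Thom's first isotopy lemma will be used freely. Complex analytic Whitney stratifications satisfy condition (w) \cite{Te}. Hence isotopies and retractions can be obtained from rugose vector fields \cite{V}, which are continuous and integrable and can be patched by partitions of unity. Where $h$ is regular, the local fields can be chosen to annihilate the $h_j$ with $j\in J(y)$. The resulting deformation preserves the function $h_j$ near $H_j$, and we say that it is {\it controlled} by $h_j$.

A {\it diagram} is a family $G=(G_J)_{\emptyset\ne J\subset[r]}$ of compact subanalytic sets, with $G_{J'}\subset G_J$ for $J\subset J'$, together with a map $\bigcup G_J\to Y^*$. This map is usually an inclusion. A morphism $G\to G'$ is a continuous map which sends each $G_J$ to $G'_J$ and commutes up to homotopy with the maps to $Y^*$. It is an {\it equivalence} if every $G_J\to G'_J$ is a homotopy equivalence. Diagrams joined by a chain of equivalences are called equivalent. A regular tuple $h$ gives the diagram $(H_J)$.

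\begin{lem}\label{family}
Let $h^p$ be a holomorphic family of tuples, regular along $\partial Z$, parametrized by a connected complex manifold. Then the diagrams of its regular members are isotopic.
\end{lem}

\begin{proof}
The pairs $(y,p)$ such that $h^p$ is not regular at $y$ form a closed constructible set, hence an analytic set. It avoids $\partial Z$, so it is proper over the parameter space. By Remmert's theorem its image is analytic. The complement of the image is therefore connected, and the isotopy lemma applies.
\end{proof}

For small generic $\epsilon\in\C^r$ the tuple $f-\epsilon$ is regular. Its diagram $\F(f)=(F_J)$ is the {\it Milnor diagram} of $f$; thus $F_J$ is the Milnor fiber of $f_J$. By Lemma \ref{family} it can be computed from any regular member close to $f$ of a holomorphic family through $f$. Up to equivalence it is independent of the admissible ball, since $|y|$ has no critical point on $F_J$ in the shell between two such balls when $\epsilon$ is small.

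\begin{lem}\label{tube}
Assume (C) and let $B$ be small. Fix $i$ and $\eta>0$. For $h$ close to $f$, the set $Z\cap\{|h_i|\ge\eta\}$ deformation retracts onto $Z\cap\{|h_i|=\eta\}$, by a deformation controlled by all $h_j$ with $j\ne i$.
\end{lem}

\begin{proof}
Refine $\St$ by the $D_j$, $j\ne i$. By the curve selection lemma, at a point of $Z\setminus D_i$ the differentials of $|f_i|$ and $|y|$ on the refined stratum of $Y$ are nonzero and are not negative multiples of each other. So both are negative on some tangent vector. Extend it to a local rugose field annihilating the $f_j$ which vanish at the point. Finitely many such fields cover $Z\cap\{|f_i|\ge\eta/2\}$. For $h$ close to $f$, small corrections make them annihilate the corresponding $h_j$ and decrease $|h_i|$ and $|y|$. Patch them and follow the flow until $|h_i|=\eta$.
\end{proof}

We now describe the Milnor diagram of a general tuple. As in \cite{LT}, consider the set $\mathcal C$ of limits of pairs $(\C y,\xi)$, where $y\to0$ in $Y^*$ and $\xi$ is a hyperplane containing the tangent space to the stratum of $y$. The projectivized conormal space of a stratum has dimension $N-1$. Hence $\mathcal C$ is a projective algebraic set of dimension at most $N-2$.

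Call a linear subspace $E$ of codimension $k$, $0<k<N$, {\it general} if there is no $(\lambda,\xi)\in\mathcal C$ with $\lambda\subset E\subset\xi$. The other subspaces form a closed algebraic subset of the Grassmannian, of dimension at most
$$N-2+(k-1)(N-k-1)=k(N-k)-1 .$$
A tuple of germs $l$ is {\it general} if $\ker dl_J(0)$ is general of codimension $|J|$ for each $J\ne\emptyset$. This means that $dl(0)$ lies in a certain nonempty Zariski open set $\Omega$ of tuples of linear forms.

\begin{lem}\label{flag}
General tuples satisfy (C). Fix a general tuple of linear forms $l_1,\dots,l_r$, a small ball and a small generic $c\in\C^r$, and put
$$\LL_k=Z\cap\{l_1=c_1,\dots,l_k=c_k\}.$$
Then the Milnor diagram of any general tuple is equivalent to $(\LL_{|J|})$.
\end{lem}

\begin{proof}
Let $\varphi^p:(\C^N,0)\to(\C^k,0)$ be a compact family of submersions with $\ker d\varphi^p(0)$ general. We claim that, in a ball independent of $p$, the map $(\varphi^p,|y|)$ is a stratified submersion along $Y^*\cap\{\varphi^p=0\}$. Otherwise take counterexamples $(y_\nu,p_\nu)\to(0,p)$, with $y_\nu/|y_\nu|\to e$ and with tangent spaces tending to $\tau$. Then $e\in E=\ker d\varphi^p(0)$, and $e\in\tau$ by condition (b). A hyperplane $\xi\supset\tau+E$ would give $(\C e,\xi)\in\mathcal C$, so $\tau+E=\C^N$. Hence $(d\varphi^p(0),{\rm Re}\langle\cdot,e\rangle)$ is onto on $\tau$, a contradiction.

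This proves (C). Any two general tuples are joined by a piecewise linear path of general tuples, and one ball is admissible along the path. By Lemma \ref{family} they have equivalent Milnor diagrams. It remains to treat one example.

Put $q_y(z)=\sum_k(l_k(y)-c_k)z^{k-1}$ and $h^t_j(y)=q_y(jt)$ for small $t>0$. Let $l^t$ be the linear part of $h^t$. If $J=\{j_1,\dots,j_m\}$, the equations $h^t_J=0$ are equivalent to the vanishing of the divided differences
$$q_y[j_1t],\quad q_y[j_1t,j_2t],\quad\dots,\quad q_y[j_1t,\dots,j_mt].$$
These tend to $l_1-c_1,\dots,l_m-c_m$ as $t\to0$. So $l^t$ is general for small $t$. By the claim, one small ball is admissible for all these $l^t$, and $h^t$ is regular along $\partial Z$ for all $c$ in a fixed neighborhood of $0$. For our generic $c$ and small $t$ the tuple $h^t$ is regular. By Lemma \ref{family}, applied with parameter $c$, its diagram $(H^t_J)$ is $\F(l^t)$.

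For small $\kappa$ the set $U_m=Z\cap\{|l_k-c_k|\le\kappa,\ k\le m\}$ is the product of $\LL_m$ and a polydisc. For small $t$, the set $H^t_J$ lies in $U_{|J|}$ and is isotopic there to $\LL_{|J|}$. Thus the inclusions $(H^t_J)\to(U_{|J|})\leftarrow(\LL_{|J|})$ are equivalences.
\end{proof}

\section{A model for the Milnor fiber}

Let $T=\R/\Z$, and let $\arg$ take its values in $T$. For $\theta\in T^r$ put $\supp\theta=\{j:\theta_j\ne0\}$. Consider the $(r-1)$-torus
$$Q=\{\theta\in T^r:\ \theta_1+\dots+\theta_r=1/2\}.$$
Its points with support $J$ form $|J|$ open cells of dimension $|J|-1$, the slices $\sum\theta_j=\frac12,\dots,|J|-\frac12$ of the cube $(0,1)^J$. We call them the cells {\it of type} $J$. For a diagram $G$ define
$$K(G)=\{(y,\theta):\ \theta\in Q,\ y\in G_{\supp\theta}\}.$$
This space is built by attaching $G_J\times\DD^{|J|-1}$ along $G_J\times\partial\DD^{|J|-1}$, once for each cell of type $J$. Hence equivalent diagrams give homotopy equivalent spaces.

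The space $K(G)$ maps to $Y^*\times T^r$. So do $F$ and $M$, by $y\mapsto(y,\arg f(y))$. A map between such spaces is {\it compatible} if it commutes with these maps up to homotopy.

\begin{thm}\label{model}
If $f$ satisfies (C), there is a compatible homotopy equivalence $F\simeq K(\F(f))$.
\end{thm}

\begin{proof}
Let $h=f-\epsilon$ be regular, $g_h=h_1\cdots h_r$ and $H=\bigcup H_j$.

\medskip
{\it Step 1. Passing to the nearby fiber of $H$.} Suppose that some tuple is regular at $y$, and let $i\in J(y)$. For nearby tuples $h$, nearby points and $|\zeta|=1$, condition (a) provides a bounded vector $v$, tangent to the stratum, with $dh_i(v)=\zeta$ and $dh_j(v)=0$ for the other $j\in J(y)$. Then $h_i\,d\log g_h(v)=\zeta+O(h_i)$. So $g_h$ is a stratified submersion at the nearby points where it does not vanish.

Apply this to $f$ along $X\cap\partial Z$. We get $\delta>0$ such that, for all small $\epsilon$, the function $g_h$ has no critical point on $\partial Z\cap\{0<|g_h|\le\delta\}$. For small $\epsilon$, the fiber $F=Z\cap g^{-1}(\delta)$ is isotopic to $Z\cap g_h^{-1}(\delta)$, and the isotopy deforms $\arg f$ to $\arg h$.

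Now apply the same observation to $h$ along $H$. The critical set of $g_h$ in $\{0<|g_h|\le\delta\}$ is compact, so it gives finitely many critical values. Hence, for small $\delta'$, the tube $U=Z\cap\{0<|g_h|\le\delta'\}$ is a bundle over a punctured disc, with fiber isotopic to $F$. Thus $F$ is compatibly equivalent to the infinite cyclic cover of $U$ defined by $\sum\arg h_j$.

\medskip
{\it Step 2. The real blow-up.} Put
$$Z^{\log}=\{(y,\theta)\in Z\times T^r:\ h_j(y)=|h_j(y)|e^{2\pi\sqrt{-1}\theta_j}\text{ for all }j\},$$
and let $P_0$ be its part over $H$. For small $\delta'$, the compact subanalytic set $U\cup P_0=Z^{\log}\cap\{|g_h|\le\delta'\}$ deformation retracts onto $P_0$. Near $y\in H$, the space $Z$ is topologically a product with projection $h_{J(y)}$. So $Z^{\log}$ is locally the product of $[0,\infty)^{J(y)}\times T^{J(y)}$ and a slice, and $P_0$ corresponds to the boundary of the orthant. Therefore $P_0$ is locally collared, hence collared, and $U\simeq U\cup P_0\simeq P_0$.

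\medskip
{\it Step 3. Removing the arguments.} For $0\le i\le r$ let $P_i\subset H\times T^r$ be defined by the conditions
$$\theta_j=0\text{ or }y\in H_j\quad(j\le i),\qquad h_j(y)=|h_j(y)|e^{2\pi\sqrt{-1}\theta_j}\quad(j>i).$$
We show that $P_{i-1}$ and $P_i$ are compatibly equivalent. Their parts over $H_i$ coincide. Let $E$ be the set of $(y,(\theta_j)_{j\ne i})$ with $y\in\bigcup_{j\ne i}H_j$ which satisfy the conditions with $j\ne i$. Let $\pi:E\to\C$ be induced by $h_i$, and put $E_0=\pi^{-1}(0)$. The parts of $P_{i-1}$ and $P_i$ over $\bigcup_{j\ne i}H_j$ are
$$E'=\{(e,\theta_i):\pi(e)=|\pi(e)|e^{2\pi\sqrt{-1}\theta_i}\},\qquad E''=(E\times0)\cup(E_0\times T).$$
It suffices to give a compatible equivalence $E'\simeq E''$ relative to $E_0\times T$.

Deformations controlled by the $h_j$, $j\ne i$, lift to $E$. By Lemma \ref{tube} we may therefore replace $E$ by its part over a small disc $\{|z|\le\eta\}$, chosen before $\epsilon$. Over this disc $h_i$ has no critical points on the boundary strata, refined by the other $H_j$. So $\pi$ is locally trivial outside finitely many interior values, and these are nonzero since $h$ is regular.

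Choose a closed polygonal disc which contains these values in its interior, misses $0$, and is joined to $0$ by a segment of the positive real axis. Let $\Xi$ be the union of the disc and the segment. The disc $\{|z|\le\eta\}$ deformation retracts onto $\Xi$. Its real blow-up at $0$ deformation retracts onto the union of $\Xi$ and the exceptional circle. In both cases the moving points avoid the critical values, so the deformations lift. Hence $E'$ and $E''$ both deformation retract onto copies of
$$\pi^{-1}(\Xi)\cup_{E_0\times0}(E_0\times T).$$
On $\pi^{-1}(\Xi)$ the coordinate $\theta_i$ is $\arg\pi$ in the first copy and $0$ in the second. These maps are homotopic relative to $E_0$, because $\arg$ has a real branch on $\Xi$ vanishing on the segment.

\medskip
{\it Step 4. The cyclic cover.} We have $P_r=\bigcup_{J\ne\emptyset}H_J\times T^J$, where $T^J=\{\supp\theta\subset J\}$. This space is built, in order of decreasing $|J|$, by attaching $H_J\times T^J$ along $(\bigcup_{J'\supsetneq J}H_{J'})\times T^J$. The space $K(\F(f))$ is built in the same way from the tori $Q\cap T^J$. The cyclic cover of $P_r$ defined by $\sum\theta_j$ is built in the same way from the covers $(Q\cap T^J)\times\R$ of the $T^J$. So the inclusion of $K(\F(f))$ in this cover is a homotopy equivalence.
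\end{proof}

\section{Replacing a component by a general section}

We call a decomposition $K'\simeq K\vee\bigvee\Theta_\nu$ {\it compatible} if the map $K'\to Y^*\times T^r$ restricts, up to homotopy, to the given map on $K$ and to a constant on each $\Theta_\nu$. If $K$ is disconnected, the summands may be attached to different components. All the $\Theta_S$ are connected, since $Y$ has no curve components.

\begin{lem}\label{cones}
Let $K'$ be obtained from $K$ by simultaneously attaching contractible polyhedra $C_\nu$ along maps $W_\nu\to K$ of subpolyhedra. If $K\subset K'$ has a left homotopy inverse $\rho$, then $K'\simeq K\vee\bigvee\Sigma W_\nu$, and $\rho$ is null-homotopic on each $\Sigma W_\nu$. In particular the decomposition is compatible if $\rho$ is.
\end{lem}

\begin{proof}
We may assume that $\rho$ is a retraction. Then $K'$ is obtained by gluing the doubles $C_\nu\cup_{W_\nu}C_\nu\simeq\Sigma W_\nu$ to $K$ along their second halves, by the maps $\rho|C_\nu$. These halves are contractible, so the result is equivalent to the bouquet. On each double, $\rho$ factors through $C_\nu$.
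\end{proof}

We recall the local description of a pencil from stratified Morse theory; see \cite[Part II, Chapters 2 and 3]{GM} and \cite{Ti}. Let $h$ be regular and stratify $H_I$ by $\St$ and the other $H_j$. Let $l$ be a linear form and let $\Lambda_0\subset\Lambda$ be concentric discs in $\C$. Assume that $l|H_I$ has no critical point on $\partial Z$ over $\Lambda$, and none at all over $\partial\Lambda\cup\partial\Lambda_0$. Let $A_0\subset A$ be the parts of $H_I$ over the two discs.

A small perturbation makes $l$ a stratified Morse function. It changes $(A,A_0)$ by an isotopy of $Z$ preserving all $H_j$. Join $\Lambda_0$ by disjoint arcs to small discs about the critical values in $\Lambda\setminus\Lambda_0$, and let $A_1$ be the part of $A$ over $\Lambda_0$ and the arcs. Each critical point $p\in A\setminus A_0$ has a small Milnor tube $N_p$, which meets $A_1$ in the local Milnor fiber $V_p$. The inclusions
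\begin{equation}\label{pencil}
A_0\subset A_1,\qquad A_1\cup\bigcup_pN_p\subset A
\end{equation}
are homotopy equivalences, also after intersecting with any $H_J$. If $p\in S$ and $I\subset J\subset J(p)$, then $N_p\cap H_J$ is contractible, and
\begin{equation}\label{morse}
V_p\cap H_J\simeq
\begin{cases}
\text{a point}&\text{if }J\ne J(p),\\
\Sigma^{\dim S-|J|}\LL_S&\text{if }J=J(p).
\end{cases}
\end{equation}
Indeed, stratify $H_J$ by $\St$ alone. In the first case $p$ is not critical for $l|H_J$. In the second it is a Morse point on a stratum of dimension $\dim S-|J|$ with complex link $\LL_S$.

To count summands, let $\chi_S$ be the Euler characteristic weighted by the local Euler obstruction of $\bar S$, extended by zero. The Euler obstruction has normal Morse index $1$ along $S$ and $0$ along the other strata \cite[Chapter 5]{Sch}. This means that
\begin{equation}\label{euler}
\chi_S(N_p\cap H_J)-\chi_S(V_p\cap H_J)=(-1)^{\dim S-|J|}
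\end{equation}
if $p\in S$ and $J=J(p)$, and that the difference is zero otherwise. Put
$$e_S(f)=\sum_{J\ne\emptyset}(-1)^{|J|-1}|J|\,\chi_S(F_J).$$
The equivalences of Section 2 and those in (\ref{pencil}) remain equivalences on the closure of each stratum of $Y$, so they preserve $\chi_S$.

\begin{thm}\label{replace}
Let $l$ be a linear form such that $(l,f_1,\dots,f_r)$ satisfies (C). For small $s\ne0$, the tuple $f'=(f_1-sl,f_2,\dots,f_r)$ satisfies (C), and there is a compatible decomposition
$$K(\F(f))\simeq K(\F(f'))\vee\bigvee_S\bigvee\Theta_S$$
in which $\Theta_S$ occurs $(-1)^{\dim S-1}(e_S(f)-e_S(f'))$ times.
\end{thm}

\begin{proof}
{\it Step 1. Embedding one diagram in the other.} Take $B$ small for $(l,f)$ and refine the strata of $Z$ by $D_2,\dots,D_r$. Let $\Phi=(l,f_1):Z\to\C^2$, with coordinates $(u,v)$ on the target. This map is a stratified submersion along $\Phi^{-1}(0)\setminus\{0\}$. So over a small ball $\Pi\subset\C^2$ it is a submersion on the boundary strata, and its critical set $\Gamma$ is analytic and finite over $\Pi$. By Sard's theorem $\Delta=\Phi(\Gamma)$ has dimension at most one.

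Shrink $\Pi$ so that $(\Pi,\Delta)$ is a cone, $\Delta\setminus\{0\}$ is smooth, and each branch of $\Gamma\setminus\{0\}$ lies in one stratum and is unramified over $\Delta\setminus\{0\}$. Then $\Phi$ is a stratified fiber bundle over $\Pi\setminus\Delta$. Moreover, on every stratum it is transversal to each surface in $\Pi\setminus\{0\}$ transversal to $\Delta$.

The function $l|D_1$ has an isolated stratified critical point, so we may assume that $\Delta\cap\{v=0\}=\{0\}$. Put $w=v-su$. For small $s\ne0$ the line $w=0$ is not a branch of $\Delta$. Hence $(l,f')$ satisfies (C), and so does $f'$.

Choose successively small $\eta$, then $s$, then a ball $B'\subset B$ small for $(l,f')$, then $\eta_0<\eta$, and then $\delta\ne0$. The discs
$$\Lambda=\{w=\delta,\ |u|\le\eta\}\ \supset\ \Lambda_0=\{w=\delta,\ |u|\le\eta_0\}$$
are transversal to $\Delta$, and their boundaries miss $\Delta$. Put $A=\Phi^{-1}(\Lambda)$ and $A_0=\Phi^{-1}(\Lambda_0)$. For generic $\epsilon_2,\dots,\epsilon_r$, chosen last and very small, the tuple
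$$h=(f_1-sl-\delta,\ f_2-\epsilon_2,\dots,f_r-\epsilon_r)$$
is regular. For $E\subset H_1$ let $G(E)$ be the diagram with terms $E\cap H_J$ if $1\in J$, and $H_J$ if $1\notin J$.

The tuple $(l,h)$ is close to $(l,f)$. By Lemma \ref{tube}, applied to the function $l$, the diagram $G(A)$ is equivalent to $\F(f)$. In the same way $G(A_0)\cap B'$ is equivalent to $\F(f')$. The ball $B$ is admissible for $(l,f)$, and $(l,f_1-sl)$ differs from $(l,f_1)$ by a linear change of coordinates. So for small $\eta_0$, $\delta$ and $\epsilon$, the function $|y|$ is a stratified submersion on each term of $G(A_0)$ in the shell between $B'$ and $B$. Hence $G(A_0)$ is equivalent to $\F(f')$.

\medskip
{\it Step 2. Compressing $A$ into $A_0$.} We construct a homotopy $R_t:A\to Z\setminus\{0\}$, starting at the inclusion and stationary on $A_0$, such that
\begin{equation}\label{compress}
R_1(A)\subset A_0,\qquad R_t(A\cap H_j)\subset H_j\quad(j\ge2).
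\end{equation}
It suffices to do so with $D_j$ in place of $H_j$. Indeed, such a homotopy avoids a small ball about $0$. Outside this ball, for small $\epsilon$, an isotopy carries each $D_j$ to $H_j$ ($j\ge2$) and preserves $A$ and $A_0$, and we conjugate by it.

Consider the bidisc $\Pi_0=\{|u|\le\eta_0,\ |w|\le|\delta|\}$. Every branch of $\Delta$ meets $\Lambda_0$. Over the punctured $w$-disc, $\Pi_0\setminus\Delta$ is a bundle with fiber $\Lambda_0\setminus\Delta$. It has the section $u=\eta_0$, which extends over $w=0$. By Zariski's argument, $\pi_1(\Lambda_0\setminus\Delta)$ therefore maps onto $\pi_1(\Pi_0\setminus\Delta)$. Since $(\Pi,\Delta)$ is a cone, the map
\begin{equation}\label{zariski}
\pi_1(\Lambda_0\setminus\Delta)\to\pi_1(\Pi\setminus\Delta)
\end{equation}
is onto as well.

For each $x\in(\Lambda\setminus\Lambda_0)\cap\Delta$ take a small disc $d_x\subset\Lambda$ about $x$. Join $\partial\Lambda_0$ to a marked point of $\partial d_x$ by an arc $\alpha_x$ missing $\Delta$, all the sets $\alpha_x\cup d_x$ being disjoint. First deform $A$ onto its part over $\Lambda_0\cup\bigcup(\alpha_x\cup d_x)$.

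Next join $x$, by a path in $\Delta\setminus\{0\}$, to a point of $\Lambda_0$. Slide $d_x$ along this path, through small discs meeting $\Delta$ only at their centers and transversally, until it lies in $\Lambda_0$. By the isotopy lemma this motion lifts to a stratum preserving motion of $\Phi^{-1}(d_x)$, in which the fiber over the marked point stays over the marked point.

During the slide, prolong $\alpha_x$ by the track of the marked point. The result is a path in $\Pi\setminus\Delta$ with both ends in $\Lambda_0\setminus\Delta$. By (\ref{zariski}) it can be deformed into $\Lambda_0\setminus\Delta$ with fixed ends. The whole motion of $\alpha_x$ takes place in $\Pi\setminus\Delta$, where $\Phi$ is a stratified bundle. So it lifts to a stratum preserving motion of $\Phi^{-1}(\alpha_x)$ which extends the motions already given over its two ends. This proves (\ref{compress}).

\medskip
{\it Step 3. A retraction.} Let $\hat G(E)$ be the diagram in $Z\times[0,1]$ with terms
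$$(E\cap H_J)\times1\quad(1\in J),\qquad (H_J\times0)\cup\big((E\cap H_J)\times[0,1]\big)\quad(1\notin J).$$
The projection $\hat G(E)\to G(E)$ is an equivalence. By (\ref{compress}), the formulas $(y,0)\mapsto y$ and $(y,t)\mapsto R_t(y)$ define a morphism $\hat G(A)\to G(A_0)$. On $\hat G(A_0)$ it equals the projection. Hence $K(G(A_0))\subset K(G(A))$ has a compatible left homotopy inverse.

\medskip
{\it Step 4. The attached pieces.} Apply (\ref{pencil}) with $I=\{1\}$, and put $G^+=G(A_1\cup\bigcup N_p)$. Define a subdiagram $G^-$ by $G^-_J=H_J$ for $1\notin J$ and by
$$G^-_J=(A_1\cap H_J)\cup\bigcup_{J(p)\supsetneq J}(N_p\cap H_J)\qquad(1\in J).$$
By (\ref{pencil}) and (\ref{morse}), the inclusions $G(A_0)\subset G^-$ and $G^+\subset G(A)$ are equivalences.

The space $K(G^+)$ is obtained from $K(G^-)$ by attaching, for each $p$ and each cell of type $J=J(p)$, the contractible piece $(N_p\cap H_J)\times\DD^{|J|-1}$ along
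$$W=\big((V_p\cap H_J)\times\DD^{|J|-1}\big)\cup\big((N_p\cap H_J)\times\partial\DD^{|J|-1}\big).$$
All attaching maps land in $K(G^-)$, because $N_p\cap H_J\subset G^-_{J'}$ for $\emptyset\ne J'\subsetneq J$. If $p\in S$, then
$$W\simeq\Sigma^{|J|-1}(V_p\cap H_J)\simeq\Sigma^{\dim S-1}\LL_S .$$
Step 3 and Lemma \ref{cones} now give the decomposition. The point $p$ contributes $|J|$ copies of $\Theta_S$. By (\ref{euler}) it contributes $(-1)^{\dim S-1}|J|$ to $e_S(f)-e_S(f')$, and nothing for the other strata.
\end{proof}

\section{The bouquet theorem}

Give $T$ the cell structure with the single vertex $0$, give $T^{r-1}$ the product structure, and put
$$K_r(Y)=\bigcup_{k=0}^{r-1}\LL_{k+1}\times(T^{r-1})^{(k)}.$$
This space does not depend on the divisors.

\begin{thm}\label{main}
Let $(Y,0)$ be a reduced Whitney stratified germ with all components of dimension at least $2$, and let $f$ satisfy (C). Then:

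1. The Milnor fiber of $f_1\cdots f_r$ is
$$F\simeq K_r(Y)\vee\bigvee_{S\ne\{0\}}\bigvee_{k_S}\Theta_S,$$
where
$$k_S=(-1)^{\dim S-1}\Big(e_S(f)-\sum_{k=0}^{r-1}(-1)^k\binom{r-1}{k}\chi_S(\LL_{k+1})\Big).$$

2. The cover $\tilde M$ is homotopy equivalent to the bouquet of $\LL_1$ and of at most countably many copies of the spaces $\Theta_S$. On $\LL_1$, the map $\tilde M\to Y^*$ is homotopic to the inclusion. If $r>\dim S$, then $\Theta_S$ occurs infinitely often.
\end{thm}

Both parts use the following lemma.

\begin{lem}\label{skeleta}
Let $Q$ be a CW complex of dimension $r-1$, with subcomplexes $Q_0\subset\dots\subset Q_{r-1}=Q$. Assume that $Q_k\subset Q^{(k)}\subset Q_{k+1}$ and that $(Q_{k+1},Q_k)$ is $k$-connected, for all $k<r-1$. Then
$$\bigcup_k\LL_{k+1}\times Q^{(k)}\ \simeq\ \Big(\bigcup_k\LL_{k+1}\times Q_k\Big)\vee\bigvee\Theta_S,$$
and the map to $Y^*\times Q$ is null-homotopic on each $\Theta_S$. There is one copy of $\Theta_S$ for each $k$-cell outside $Q_k$ and each critical point of a generic linear form on $S\cap\LL_{k+1}$.
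\end{lem}

\begin{proof}
The left side is obtained from $\bigcup\LL_{k+1}\times Q_k$ by attaching a pair $(\LL_{k+1},\LL_{k+2})\times(\DD^k,\partial\DD^k)$ for each $k$-cell outside $Q_k$. The attachments are simultaneous, since $Q^{(k-1)}\subset Q_k$ and $Q^{(k)}\subset Q_{k+1}$.

Apply Lemma \ref{tube}, (\ref{pencil}) and (\ref{morse}) to $l_{k+2}$ on $\LL_{k+1}$, with $\Lambda_0$ a very small disc about $c_{k+2}$. Up to homotopy relative to $\LL_{k+2}$, the space $\LL_{k+1}$ is obtained from $\LL_{k+2}$ by simultaneously attaching contractible sets $N_p$ along $V_p\simeq\Sigma^{\dim S-k-1}\LL_S$. So the attached pairs can be replaced by the pieces $N_p\times\DD^k$, attached along sets equivalent to $\Sigma^{\dim S-1}\LL_S$.

There is a homotopy $\psi_t:Q\to Q$ with $\psi_0={\rm id}$, $\psi_t(Q_k)\subset Q_k$ and $\psi_1(Q^{(k)})\subset Q_k$. Take it constant on $Q_0$, and suppose it is defined on $Q_k$. By $k$-connectivity it extends over the remaining $k$-cells, with values in $Q_{k+1}$ and final values in $Q_k$. It then extends over $Q_{k+1}$ by the homotopy extension property. The map ${\rm id}\times\psi_1$ is the left homotopy inverse required in Lemma \ref{cones}.
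\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
1. Apply Theorem \ref{replace} to the indices $1,\dots,r$ in turn. At each step a generic linear form $l$ satisfies its hypothesis, by Lemma \ref{flag} applied to one form and to $\St$ refined by the current divisors.

We can arrange that the final tuple is general. At step $i$, let $\Omega_i$ be the set of forms which, placed after the $i-1$ differentials already obtained, can be completed to an element of $\Omega$. By induction this set is nonempty. It is Zariski open and invariant under scaling. Choose $l\in\Omega_i$. Then $df_i(0)-sl\in\Omega_i$ for all but finitely many $s$.

Theorem \ref{model} and Lemma \ref{flag} now give a compatible decomposition
$$F\simeq\Big(\bigcup_k\LL_{k+1}\times Q^{(k)}\Big)\vee\bigvee\Theta_S,$$
where $Q$ has the cell structure of Section 3. Identify $Q$ with $T^{r-1}$ by $(\theta_2,\dots,\theta_r)$. A $k$-cell of type $J$ lies in a $k$-cell of $T^{r-1}$ if $1\in J$, and in a $(k+1)$-cell otherwise. Hence Lemma \ref{skeleta} applies with $Q_k=(T^{r-1})^{(k)}$. This gives the stated decomposition, and it is compatible.

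By (\ref{euler}), each copy of $\Theta_S$ split off in the last step accounts for $(-1)^{\dim S-1}$ in the weighted Euler characteristic, just as in Theorem \ref{replace}. Adding the contributions of all the steps gives the formula for $k_S$.

\medskip
2. By the Milnor--L\^e fibration theorem \cite{Le1}, $\tilde M$ is equivalent to the cover of $F$ induced from $\R^{r-1}\to T^{r-1}$ by $(\arg f_2,\dots,\arg f_r)$. By compatibility this cover is trivial over each $\Theta_S$. So $\tilde M$ is equivalent to the bouquet of copies of the $\Theta_S$ and of
$$\bigcup_k\LL_{k+1}\times(\R^{r-1})^{(k)},$$
where $\R^{r-1}$ has its cubical cell structure.

Now take $Q=\R^{r-1}$. Let $Q_k$ consist of $0$ and of the points having at most $k-1$ non-integer coordinates after their first nonzero coordinate. These are subcomplexes, with $Q_0=\{0\}$, $Q_k\subset Q^{(k)}\subset Q_{k+1}$ and $Q_{r-1}=Q$. Each $Q_k$ is contractible: shrink the first coordinate to $0$, then the second, and so on. Thus Lemma \ref{skeleta} applies. Retracting $Q_k$ onto $Q_{k-1}$ for $k=r-1,\dots,1$ deforms $\bigcup\LL_{k+1}\times Q_k$ onto $\LL_1\times0$. This gives the decomposition and the assertion about the map to $Y^*$.

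Finally let $r>\dim S=k+1$. Infinitely many $k$-cells lie outside $Q_k$. The set $S\cap\LL_{k+1}$ is finite and nonempty, and all its points are critical. So $\Theta_S$ occurs infinitely often.
\end{proof}

\begin{remark}
The theorem concerns homotopy types. It does not describe the monodromy of $F$, and the decomposition of $\tilde M$ is not claimed to be equivariant.
\end{remark}

\section{Connectivity of the abelian cover}

Each summand of a bouquet is a retract of it. Taking $r>\dim Y$ in Theorem \ref{main}.2 therefore gives the best connectivity bound valid for all divisors on a given germ.

\begin{cor}
Let $q\ge0$. The cover $\tilde M$ is $q$-connected for all $r$ and all $f$ satisfying (C) if and only if $\LL_1$ and all the $\Theta_S$ are $q$-connected.
\end{cor}

\begin{cor}\label{ci}
Let $Y$ be a complete intersection of dimension $n+1\ge2$ with arbitrary singularities, and let $f$ satisfy (C). Then $\tilde M$ is homotopy equivalent to a bouquet of $n$-spheres, and
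$$F\simeq(T^{r-1})^{(n)}\vee S^n\vee\dots\vee S^n.$$
If $n\ge2$, then $\pi_1(M)=\Z^r$ and $\tilde M$ is the universal cover.
\end{cor}

\begin{proof}
By L\^e's theorem \cite{Le2}, the complex link of a stratum of codimension $m\ge1$ in a complete intersection is a bouquet of $(m-1)$-spheres. So each $\Theta_S$ is a bouquet of $n$-spheres. For $k\le n$, the space $\LL_{k+1}$ is the complex link of a generic section of $Y$ of codimension $k$, hence a bouquet of $(n-k)$-spheres. It is empty for $k>n$. This proves the claims about $\tilde M$.

Take a point $*$ in the last nonempty $\LL_k$. Up to homotopy, $K_r(Y)$ is obtained from $*\times(T^{r-1})^{(n)}$ by attaching $n$-cells. By cellular approximation they can be attached simultaneously. The projection to the torus gives a retraction, so Lemma \ref{cones} applies.
\end{proof}

For an ICIS and $n\ge2$, the description of $F$ also follows from \cite{DL} and the classification of $(\Z^{r-1},n)$-complexes recalled in \cite[Section 2.3]{Li1}.

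\medskip
From now on $Y^*$ is smooth and connected of dimension $n+1$, and is a single stratum. Let $L_Y\simeq Y^*$ be the link. A map is {\it $n$-connected} if it is bijective on $\pi_k$ for $k<n$ and onto on $\pi_n$. The next result sharpens \cite[Theorem 2.1]{DL}, which says that the kernel of $\pi_1(M)\to\pi_1(L_Y)$ is central.

\begin{cor}\label{isolated}
If $f$ satisfies (C), then
$$F\simeq K_r(Y)\vee\bigvee S^n,\qquad\tilde M\simeq\LL_1\vee\bigvee S^n,$$
and the map $M\to L_Y\times T^r$ is $n$-connected. In particular $\pi_1(M)=\pi_1(L_Y)\times\Z^r$ for $n\ge2$.
\end{cor}

\begin{proof}
Here the only $\Theta_S$ is $S^n$. The link is an open book with page $\LL_1$. So it is the union of two copies of $\LL_1\times[0,1]$ along their boundaries. Each copy has a handle decomposition with indices at most $n$, because $\LL_1$ is a Stein domain. Reversing the handles of the second copy, we obtain $L_Y$ from the first by handles of index at least $n+1$. Thus $\LL_1\to Y^*$ is $n$-connected, and by Theorem \ref{main}.2 so is $\tilde M\to Y^*$. The latter is the map induced by $M\to Y^*\times T^r$ on the homotopy fibers over $T^r$.
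\end{proof}

\begin{thm}\label{criterion}
Let $n\ge2$, and let $X$ be a union of $\Q$-Cartier divisors $D_1,\dots,D_r$ which are smooth and have normal crossings on $Y^*$. The universal abelian cover of $M$ is homotopy equivalent to a bouquet of $n$-spheres if and only if the universal abelian cover of $L_Y$ is $(n-1)$-connected.
\end{thm}

\begin{proof}
Write $m_jD_j={\rm div}f_j$. Let $Y'$ be the normalization of a component of the germ $\{z_j^{m_j}=f_j(y),\ j\in[r]\}\subset Y\times\C^r$. It is a finite unramified cover of $Y$ away from the origin, and the tuple $(z_j)$ satisfies (C) on it. Apply Corollary \ref{isolated} to $Y'$. It shows that $\pi_k(M)\to\pi_k(L_Y)$ is bijective for $2\le k<n$ and onto for $k=n$. It also shows that the kernel of the surjection $\pi_1(M)\to\pi_1(L_Y)$ is $\Z^r$, and that $(\arg f)_*$ is injective on this kernel.

The kernel therefore meets the commutator subgroup trivially. So the commutator subgroups of $\pi_1(M)$ and $\pi_1(L_Y)$ are isomorphic, and the map of universal abelian covers is $n$-connected. The universal abelian cover of $M$ is equivalent to a cover of a component of the Milnor fiber of $f_1\cdots f_r$, hence to a complex of dimension at most $n$. Such a complex is a bouquet of $n$-spheres exactly when it is $(n-1)$-connected.
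\end{proof}

The next statement extends a corollary in \cite[Section 2.1]{Li1} from smooth germs to all isolated singularities. The slicing argument is the same.

\begin{cor}
Let $f_1,\dots,f_r$ be nonzero germs on $Y$ vanishing at $0$. If (C) fails only on an analytic set of dimension at most $s$, where $0\le s\le n-1$, then $M\to L_Y\times T^r$ is $(n-s)$-connected.
\end{cor}

\begin{proof}
We use the local Lefschetz theorem \cite{HL}, \cite[Part II, 1.3]{GM}. It says that if the complement of a subgerm in a germ is smooth of pure dimension $m+1$, then the inclusion of its section by a generic hyperplane through $0$ is $(m-1)$-connected. Let $Y'$ and $M'$ be the sections of $Y$ and $M$ by $s$ generic hyperplanes. Then $M'\to M$ and $L_{Y'}\to L_Y$ are $(n-s)$-connected. Condition (C) holds on $Y'$, so $M'\to L_{Y'}\times T^r$ is $(n-s)$-connected by Corollary \ref{isolated}. The claim follows.
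\end{proof}

\begin{example}
(i) Let $X$ be a union of $r\ge2$ generic hyperplanes through $0$ in $\C^{n+1}$. Then $F_J$ is contractible for $|J|\le n+1$ and empty otherwise. Theorem \ref{main} shows that $F$ is the bouquet of $(T^{r-1})^{(n)}$ and of $(r-1)\binom{r-2}{n}$ spheres $S^n$. This agrees with the Betti numbers found in \cite{OR}.

(ii) Let $Y$ be the cone over the Segre embedding of $\PP^1\times\PP^2$, so that $n=3$. The link $(S^3\times S^5)/S^1$ is simply connected and has $\pi_2=\Z$. For every $X$ satisfying (C) we get $\pi_1(M)=\Z^r$ and $\pi_2(\tilde M)=\Z$. So on a general isolated singularity the universal abelian cover need not be $(n-1)$-connected.

(iii) The $\Q$-Cartier hypothesis in Theorem \ref{criterion} cannot be dropped, even on a hypersurface. Let $Y=\{xy=zw\}$ be the cone over $\PP^1\times\PP^1$, and let $X$ be the cone over three lines of one ruling. The link is simply connected, and the components of $X$ are smooth and disjoint on $Y^*$. But $M$ fibers over $\PP^1$ minus three points, with fiber $\C^2\setminus\{0\}$. So $\pi_1(M)$ is free of rank two, and the universal abelian cover is not simply connected.
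\end{example}

\end{document}
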